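\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\begin{center}
{\Large Rare Spacetime Fluctuations and the Size of the\\ Effective Cosmological Constant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The scale factor is treated as an oscillator driven by Gaussian fluctuations of the Planck length or of quantum fields, in the presence of a large negative bare cosmological constant. We determine the resulting expansion rate by proving matching upper and lower bounds. One formula covers sharp and Gaussian cutoffs, and the suppression is stronger than the exponential law proposed by Wang and Unruh. For a broad distribution of negative bare constants, the effective cosmological constant is very small with probability close to one.
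\end{abstract}

\section{Introduction}

The measured cosmological constant lies some 122 orders of magnitude below the Planck value, and no accepted mechanism explains this without a delicate cancellation~\cite{Weinberg}. One approach tries to show that a small value is overwhelmingly probable. Baum, Hawking and Coleman argued in this way from the Euclidean path integral~\cite{BHC}, whose meaning remains unsettled.

Moffat~\cite{Moffat} sought the same conclusion from a stochastic equation (see also~\cite{deCesare}). He added white noise to the Planck length in the Friedmann equation and obtained a stationary density $p_S\propto\Lambda^{-1}R^{\beta-2}$ for the scale factor, with $\beta\propto\Lambda^{-1/2}$. This expression appears to peak at small $\Lambda$. In that model, however, $\ln R$ is a Brownian motion with drift and has no stationary law. If $p_S$ is normalized on an interval $[R_1,R_2]$, it tends to zero as $\Lambda\to0$ at every $R<R_2$. A different argument is therefore needed.

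The most developed stochastic mechanism is the weak parametric resonance of Wang, Zhu and Unruh~\cite{WZU,Cree}. In its later form~\cite{WU,Wang}, a large negative bare constant $\Lambda_0$ makes the local scale factor oscillate, and vacuum fluctuations with cutoff $M$ slowly amplify the oscillation. Wang and Unruh estimated the growth rate as
\begin{equation}\label{WU}
H=\alpha M\exp\bigl(-\beta\sqrt{-\Lambda_0}/M\bigr),
\end{equation}
with undetermined constants $\alpha,\beta$. The effective cosmological constant is $\Lambda_{\rm eff}=3H^2$. To our knowledge Eq.~(\ref{WU}) has been neither proved nor refuted. Lowest-order perturbation theory~\cite{Lozano} gives zero once the oscillator frequency exceeds a sharp cutoff. The net effect of fluctuations in full general relativity also remains open~\cite{Carlip,WangWang}.

Mathematically, $H$ is the inverse localization length of a fast particle in a smooth random potential. For speckle potentials, which are squares of Gaussian fields, the first few orders in weak disorder are known~\cite{Speckle}. At high energy one expects reflection at complex turning points to dominate~\cite{Dykhne,Makarov}. Bliokh, Freilikher and Makarov~\cite{BFM} review this picture. They stress that the distribution of turning points is generally unknown, and that both the Born and the WKB estimates may fail when the potential is weak as well as smooth.

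We solve this problem for a class of equations that includes Moffat's fluctuating Planck length, given a frequency cutoff, and the shear-free Wang--Unruh model. For scalar fields with a sharp cutoff, and with $\omega^2=-\Lambda_0/3$, the answer is
\begin{equation}\label{sharp}
H=M\left[\frac{(e+o(1))\,GM^3}{6\pi\,\omega\ln(\omega/M)}\right]^{2\omega/M},\qquad\omega\to\infty .
\end{equation}
The upper bound holds for all large $\omega$, and the lower bound holds outside a set of finite Lebesgue measure. This replaces Eq.~(\ref{WU}) and gives a proved version of the claim that a very small cosmological constant is probable.

\section{Stochastic Oscillator Equation for the Scale Factor}

The acceleration equation is $\ddot R/R=\Lambda_0/3-(4\pi G/3)(\rho+3p)$. As in~\cite{WU}, we apply it to the local scale factor at a point of space and continue its solutions through $R=0$. We omit the shear. The equation to be studied is
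\begin{equation}\label{osc}
\ddot R+QR=0,\qquad Q(t)=\omega^2+\sum_{j=1}^m\varepsilon_jZ_j(t)^2,\qquad\varepsilon_j=\pm1 .
\end{equation}
The $Z_j$ are independent real stationary Gaussian processes. They have arbitrary constant means and a common covariance $\int e^{i\nu t}S(\nu)\,d\nu$, with $S$ even.

There are two main examples. If $p=-\rho=-\rho_{\rm vac}$ and the Planck length is $\sqrt G+\chi(t)$, then $m=1$, $\varepsilon_1=-\operatorname{sgn}\rho_{\rm vac}$ and $Z_1=(8\pi|\rho_{\rm vac}|/3)^{1/2}(\sqrt G+\chi)$. If the source consists of massless scalars sampled from the vacuum Wigner distribution~\cite{WZU,Cree}, then $\varepsilon_j=1$, $Z_j=(8\pi G/3)^{1/2}\dot\phi_j$ and
\begin{equation}\label{scalar}
S(\nu)=\frac{G|\nu|^3}{3\pi}\quad(|\nu|\le M),\qquad S(\nu)=0\quad(|\nu|>M).
\end{equation}

Put $c(\tau)=\int e^{\nu\tau}S(\nu)\,d\nu$ and $\kappa=c'/c$. Then $\kappa$ and $\kappa'$ are the mean and variance of the probability density $P_\tau=e^{\nu\tau}S/c(\tau)$. We make two assumptions.
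\begin{itemize}
\item[(a)] $S$ is bounded, has positive integral, is piecewise monotone with finitely many pieces, and is $O(\exp(-|\nu|^\gamma))$ for some $\gamma>1$.
\item[(b)] $\kappa'=o(\kappa^2)$ as $\tau\to\infty$.
\end{itemize}
Condition (b) is automatic if $S$ has compact support, since $P_\tau$ then concentrates at the upper edge. It holds for $|\nu|^3\exp(-|\nu/M|^\gamma)$ by Laplace's method.

Let $U(s,t)$ be the transfer matrix of Eq.~(\ref{osc}), and let $H_T=T^{-1}\E\ln\|U(0,T)\|$. The noise is ergodic, so the subadditive ergodic theorem gives, almost surely,
\begin{equation}
H:=\lim_{t\to\infty}t^{-1}\ln\|U(0,t)\|=\lim_{T\to\infty}H_T=\inf_TH_T .
\end{equation}
By Oseledets' theorem, all initial data except those on one line grow at this rate.

We fix the noise and the unit of time, and let $\omega\to\infty$. Constants are independent of $\omega$. By (b), $(c/\kappa)'\sim c$. Hence $c/\kappa\sim\int_0^\tau c$, and $c/\kappa$ eventually increases to infinity. Define $\tau_\omega$ by
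\begin{equation}\label{tau}
c(\tau_\omega)/\kappa(\tau_\omega)=2\omega/e,
\end{equation}
and set
\[
\kappa_0=\kappa(\tau_\omega),\qquad n=\omega/\kappa_0,\qquad y_0=\tau_\omega/2,\qquad r=e^{-\omega\tau_\omega}.
\]
Our aim is to show that $H=r^2e^{o(n)}$. Since $(1/\kappa)'\to0$,
\begin{equation}\label{scaling}
c(\tau_\omega+x/\kappa_0)/c(\tau_\omega)\to e^x
\end{equation}
locally uniformly for real $x$. Vitali's theorem and the bound $|c(\tau)|\le c(\re\tau)$ extend this to complex $x$.

\paragraph{The noise at complex times.}
Put $\sigma(s)^2=c(2s)+c(0)$ and define $Y$ by $\sigma(Y)=\omega$. The function $\ln\sigma$ is convex and increasing for $s\ge0$, so $Y=O(\ln\omega)$.

Let $|\tau|\le2Y$. Beyond $|\nu|=(2|\tau|+2)^{1/(\gamma-1)}$ we have $e^{\nu\tau}S=O(\exp(-|\nu|^\gamma/2))$. Every fixed moment of $P_\tau$ is therefore at most $\omega^{o(1)}$. It follows that $y_0<Y$ and
\[
\omega^{1-o(1)}\le n\le C\omega,\qquad\ln(1/r)=O(\omega\ln\omega),\qquad e^n=r^{-o(1)}.
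\]
The last relation uses $\kappa_0\tau_\omega\to\infty$.

The total variation of $P_\tau$ is at most $B=C\ln\omega$. To see this, integrate by parts on each monotone piece. At a break point $\nu_i$ where $S$ has a nonzero one-sided limit, the boundary term is controlled by $e^{\nu_i\tau}\le C(1+|\tau|)c(\tau)$. The characteristic function thus obeys
\begin{equation}\label{char}
|\hat P_\tau(t)|\le B/|t|,\qquad 1-|\hat P_\tau(t)|\ge C^{-1}\min(1,t^2/B^2).
\end{equation}
The second bound follows from the first by iterating the standard inequality $1-|\hat P(2t)|^2\le4(1-|\hat P(t)|^2)$.

The vector $Z=(Z_1,\dots,Z_m)$ extends to an entire function. Its centred components satisfy $\E|X_j(t+is)|^2=c(2s)$ and $\E X_j(t+is)^2=c(0)$. So the real part of any unit projection of $X(t+is)/\sigma(s)$ has variance at most $1/2$. Define the amplitude
\[
A(t)=1+\max_{0\le s\le Y}|Z(t+is)|/\sigma(s).
\]
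By Sobolev's inequality and the moment bounds, its maximum over a unit interval has mean at most $\omega^{o(1)}$. The Borell--TIS inequality~\cite{Adler} states that the supremum of a bounded centred Gaussian field with variances at most $1/2$ exceeds its mean by $x$ with probability at most $e^{-x^2}$. Hence
\begin{equation}\label{tail}
\mathbb P\Bigl(\max_{[t,t+1]}A>x+\mu\Bigr)\le e^{-x^2},\qquad\mu=\omega^{o(1)}.
\end{equation}
The same holds for $Z'$ after dividing it by a factor $\omega^{o(1)}$.

Call the noise \emph{tame} if
\begin{equation}\label{tame}
|Z(t+is)|+|Z'(t+is)|\le\omega^{0.6}\sigma(s)\qquad(|t|\le2r^{-5},\ 0\le s\le Y).
\end{equation}
This fails with probability at most $\exp(-\omega^{1.1})$, even if the right side is multiplied by a fixed small constant. Pathwise estimates below assume tame noise and times in this range. We write $\|\cdot\|_2$ for the $L^2$ norm restricted to the tame event.

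\paragraph{Adiabatic solutions.}
Consider a complex segment with direction $e^{i\vartheta}$ and arclength $l$. Suppose that a branch $\Omega=\sqrt Q$ satisfies
\begin{equation}\label{prog}
\re(ie^{i\vartheta}\Omega)\ge|\Omega|/4,\qquad|\Omega'|\le|\Omega|^2/40
\end{equation}
along it. Take the solution of $u''+Qu=0$ that starts with data $(1,i\Omega)$, and write $u'/u=i\Omega(1+\psi)$. Then $\psi'=-i\Omega(2\psi+\psi^2)-(\Omega'/\Omega)(1+\psi)$. While $|\psi|\le1/4$, this gives
\begin{equation}\label{riccati}
d|\psi|/dl\le-|\Omega||\psi|/4+2|\Omega'/\Omega| .
\end{equation}
Thus $|\psi|$ never reaches $1/4$, and
\begin{equation}\label{wkb}
|\psi|\le8\max|\Omega'/\Omega^2|,\qquad\ln u=i\int\Omega\,dz+O\Bigl(\int|\Omega'/\Omega|\,dl\Bigr).
\end{equation}

Let $\delta=\omega^{-0.05}$. Call $z=t+iy$ \emph{admissible} if $1\le y\le Y$ and $|Z|\le(1-\delta)\omega$ on the vertical segment from $z$ to $t$. On that segment $\re Q\ge\delta\omega^2$, and the principal root obeys $|\Omega'/\Omega|\le\omega^{0.65}$. So (\ref{prog}) holds in the downward direction. The solution $u_z$ with data $(1,i\Omega(z))$ at $z$ satisfies
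\begin{equation}\label{uz}
\ln|u_z(t)|=I(z)+O(\omega^{0.7}),\qquad u_z'(t)/u_z(t)=i\omega+O(\omega^{0.2}),
\end{equation}
where $I(z)=\int_0^y\re\Omega(t+is)\,ds$. The second estimate follows from (\ref{riccati}) on the last unit of the segment, where $\Omega=\omega+O(\omega^{0.2})$ and $\Omega'/\Omega=O(\omega^{-0.8})$.

Let $W(f,g)=fg'-f'g$, and let $(f,g)=-iW(\bar f,g)$ on the real axis. Two solutions of unit norm are related by $g=\alpha f+\beta\bar f$, where $\alpha=(f,g)$, $|\beta|=|W(f,g)|$ and $|\alpha|^2-|\beta|^2=1$. The quantity $d(f,g)=\operatorname{arsinh}|\beta|$ is the logarithm of the norm of this Bogoliubov transformation, so it obeys the triangle inequality. For other solutions of positive norm we normalize first.

Differentiating the initial conditions shows that $\partial_zu_z$ has data $(-i\Omega,\,i\Omega'+\Omega^2)$ at $z$. Therefore $W(u_z,\partial_zu_z)=i\Omega'(z)$ exactly. Along any Lipschitz curve of admissible points, Eq.~(\ref{uz}) then gives
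\begin{equation}\label{curve}
d(u_{z_1},u_{z_2})\le\int_{z_1}^{z_2}\frac{|\Omega'(z)|}{(u_z,u_z)}\,|dz|\le\int_{z_1}^{z_2}e^{-2I(z)+\omega^{0.8}}|dz| .
\end{equation}

Define $y_A$ by $A\sigma(y_A)=(1-\delta)\omega$. The points $z(t)=t+iy_{A(t)}$ are admissible, and $|z'(t)|\le C\omega^{0.6}$. Since $\re\Omega\ge(\omega^2-|Z|^2)^{1/2}$, we have $I(z(t))\ge J(A(t))$, where
\[
J(A)=\int_0^{y_A}\bigl(\omega^2-A^2\sigma(s)^2\bigr)^{1/2}ds
\]
is decreasing in $A$. Let $f_t$ be the unit multiple of $u_{z(t)}$ with $f_t(t)>0$. Then
\begin{equation}\label{speed}
d(f_s,f_t)\le\int_s^tv,\qquad v(t):=\exp\bigl(-2J(A(t))+2\omega^{0.8}\bigr).
\end{equation}
Convexity of $\ln\sigma$ gives $\sigma(0.76y_0)\le\omega^{0.38+o(1)}$. For tame noise it follows that $J\ge(0.76-o(1))\omega y_0$, and so $v\le r^{3/4}$. For $|t-s|\le r^{-5}$ we obtain
\begin{equation}\label{transfer}
\ln\|U(s,t)\|=\ln\cosh d(f_s,f_t)+O(\ln\omega)\le|t-s|^{0.85}+O(\ln\omega).
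\end{equation}

\paragraph{Diffusion of the phase.}
Reflections are usually added incoherently by assuming random phases~\cite{ATAF}. Our noise is analytic, and its past determines its future, so this step needs a proof.

Put $\ell=\omega^3$, $K=\lceil\omega^4\rceil$ and $L=K\ell$. Let $L\le N\le e^{n/10}$ and $r^{-4}\le T\le r^{-5}$. For $t=0,N,2N,\dots$ with $t+N\le T$, write
\[
f_{t+N}\propto f_t+\Gamma_t\bar f_t,\qquad f_0\propto f_t+\zeta_t\bar f_t .
\]
With $v_2=\sup_t\|v(t)\|_2$, we shall prove
\begin{equation}\label{incoherent}
H_T=\frac1T\sum_t\Bigl\{\bigl(\tfrac12+o(1)\bigr)\|\Gamma_t\|_2^2+O\bigl(Lv_2\|\Gamma_t\|_2\bigr)\Bigr\}+O(r^3).
\end{equation}

Let $F(t)=\ln\cosh d(f_0,f_t)$. We have $|\zeta_t|<1$ and $|\Gamma_t|\le Nr^{3/4}=o(1)$. Computing $(f_0,f_{t+N})$ gives
\begin{align}
F(t+N)-F(t)&=-\tfrac12\ln(1-|\Gamma_t|^2)+\ln|1-\bar\zeta_t\Gamma_t|\nonumber\\
&=\tfrac12|\Gamma_t|^2-\re\bigl[\bar\zeta_t\Gamma_t+\tfrac12(\bar\zeta_t\Gamma_t)^2\bigr]+O(|\Gamma_t|^3).\label{increment}
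\end{align}
Here $\zeta_0=0$. For $t>0$, divide $[t-L,t]$ into $K$ cells $[t_{k-1},t_k]$ of length $\ell$, with midpoints $x_k$. Write $f_{t_{k-1}}=\alpha_kf_{t_k}+\beta_k\bar f_{t_k}$ and $\theta_k=\arg\alpha_k$. Crossing a cell sends $\zeta$ to
\[
\frac{\beta_k+\zeta\bar\alpha_k}{\alpha_k+\zeta\bar\beta_k}=e^{-2i\theta_k}\zeta+O(|\beta_k|).
\]
Thus $\bar\zeta_t=\bar\zeta_{t-L}e^{2i\sum\theta_k}+O(\int_{t-L}^tv)$. The error here produces the second term in the braces of (\ref{incoherent}). We claim that the main part is negligible:
\begin{equation}\label{dephase}
\E\Bigl[1_{\rm tame}\bigl(\bar\zeta_{t-L}\,\Gamma_t\,e^{2i\sum\theta_k}\bigr)^j\Bigr]=O\bigl(e^{-\omega^{1.1}}\bigr),\qquad j=1,2.
\end{equation}

We first isolate one independent variable in each cell. By (a), $S$ is bounded below by a positive constant on some interval $[\nu_1,\nu_3]$ with $\nu_1>0$. Fix $\nu_2\in(\nu_1,\nu_3)$, so that $\sigma(s)\ge C^{-1}e^{\nu_2s}$. There is a real function $g\ne0$ with spectrum in $\nu_1\le|\nu|\le\nu_2$ and
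\begin{equation}\label{bump}
|g(x+is)|\le C\exp(\nu_2|s|-|x|^{0.9}).
\end{equation}
For instance, take a cosine times $\prod_j\sin(b_jx)/(b_jx)$, with $b_j$ a small multiple of $j^{-1.05}$.

After scaling $g$ down, we may represent $Z_1$ as the convolution of $g$ with white noise, plus an independent process. Let $\xi_k$ be the integral of this white noise over $[x_k,x_k+1]$. Then
\[
Z_1=Z_1^\perp+\sum_k\xi_k\,q(\cdot-x_k),\qquad q=g*1_{[0,1]}\ne0 .
\]
The $\xi_k$ are independent standard Gaussians, independent of $Z_1^\perp$. Both $q$ and $q'$ obey (\ref{bump}). Condition on $Z_1^\perp,Z_2,\dots,Z_m$. Outside probability $O(e^{-\omega^{1.1}})$, the noise is tame throughout the cube $|\xi_k|\le\omega^{0.59}$, and $\xi$ lies in this cube.

On the cube, $\zeta_{t-L}$, $\Gamma_t$ and $e^{i\theta_{k'}}$ for $k'\ne k$ have Lipschitz constants at most $e^{-\omega^2}$ in $\xi_k$. Indeed, each is found by propagating the data of some $f_s$ from time $s$ to a time $s'$, and comparing with $f_{s'}$. The interval between $s$ and $s'$ is at distance at least $\ell/2$ from $x_k$, and we may take $s'$ to be its nearer end. By Duhamel's formula, the relative change of the propagated data is at most
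\[
\int\|U(x,s')\|^2\,|\partial_{\xi_k}Q(x)|\,|dx|+\|U(s,s')\|^2\times(\text{relative change of the data at }s).
\]
The data of $f_s$ at $s$ depend only on $Z$ along $[s,s+iY]$. By Gronwall's inequality they do so with Lipschitz constant $e^{O(\omega Y)}$, and the same holds at $s'$. The decay $\exp(-|x-x_k|^{0.9})$ in (\ref{bump}) beats the growth in (\ref{transfer}). Since $|x-x_k|\ge\omega^3/2$, the asserted bound follows.

We may therefore set $\xi=0$ in $\zeta_{t-L}$ and $\Gamma_t$, and keep only $\xi_k$ in $\theta_k$. The average over the cube then factorizes. Varying $\alpha_k=(f_{t_k},f_{t_{k-1}})$ gives
\[
\partial_{\xi_k}\alpha_k=i\int_{t_{k-1}}^{t_k}(\partial_{\xi_k}Q)\,\bar f_{t_k}f_{t_{k-1}}\,dx+O(e^{-\omega^2}).
\]
On the cell, (\ref{uz}) and (\ref{speed}) give $|f_{t_k}|^2=(1+O(\omega^{-0.8}))/2\omega$ and $\beta_k=O(\ell r^{3/4})$. Also $\partial_{\xi_k}Q=2\varepsilon_1Z_1q(\cdot-x_k)$. Hence
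\[
\frac{d\theta_k}{d\xi_k}=\frac{\varepsilon_1}{\omega}\Bigl(D_k+\xi_k\int q^2\Bigr)+O(\omega^{-1.2}),
\]
where $D_k=O(\omega^{0.6})$ does not depend on $\xi_k$.

On one of the intervals $[1,2]$ and $[-2,-1]$, this derivative has constant sign and modulus between $C^{-1}\omega^{-1}$ and $C\omega^{-0.4}$. The values of $2j\theta_k$ on the first and last thirds of that interval differ by at least $C^{-1}\omega^{-1}$ and by at most $1$. Each factor in the average thus has modulus at most $1-C^{-1}\omega^{-2}$. There are $K\ge\omega^4$ factors, which proves (\ref{dephase}).

Now sum (\ref{increment}) and use (\ref{transfer}). Since $\ln\|U(s,t)\|\le\int_s^t(1+|Q|)$, the last incomplete block and the non-tame event contribute $O(r^3)$ to $H_T$. This proves (\ref{incoherent}).

\paragraph{The limit of infinite time.}
To pass from $H_T$ to $H$ we average over $E=\omega^2$, in the spirit of Herman's subharmonicity argument~\cite{Herman}. Tameness is not needed here. Let $T\ge1$, let $u_1$ have data $(1,-i)$ at time $0$, and let $u_2$ have data $(1,i)$ at time $2T$. For $\im E\ge0$ every solution obeys
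\begin{equation}\label{flux}
(\im\bar uu')'=-(\im E)|u|^2 .
\end{equation}
At time $T$ the two data are therefore proportional to $(1,-i)+\chi_1(1,i)$ and $(1,i)+\chi_2(1,-i)$, where $\chi_1,\chi_2$ are analytic in $E$ and have modulus less than one.

Put $[U]=(\|U\|+\|U\|^{-1})/2$. For real $E$, evaluating $W(u_1,u_2)$ at $T$ and at $2T$ gives
\[
[U(0,2T)]=[U(0,T)]\,[U(T,2T)]\,|1-\chi_1\chi_2| .
\]
The function $\ln(2/|1-\chi_1\chi_2|)$ is positive and harmonic in the upper half-plane. By Poisson's inequality, its integral over $[E_0,E_0+1]$ is at most $2\pi$ times its value at $E_0+i$. At that point, (\ref{flux}) and Sobolev's inequality give
\[
|\im\bar u_1u_1'|(T)\ge\int_{T-1}^T|u_1|^2\ge\frac{|u_1(T)|^2+|u_1'(T)|^2}{C(1+\max_{[T-1,T]}|Q|)^2}.
\]
Hence $1-|\chi_1|\ge C^{-1}(1+\max|Q|)^{-2}$ there. Taking expectations, we find $\int_{E_0}^{E_0+1}(H_T-H_{2T})\,dE\le CT^{-1}\ln E_0$. Summing over $T,2T,4T,\dots$ yields
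\begin{equation}\label{infinite}
0\le\int_{E_0}^{E_0+1}(H_T-H)\,dE\le\frac{C\ln E_0}{T}.
\end{equation}

\section{Rare Fluctuations and the Effective Cosmological Constant}

It remains to estimate the reflection. A large fluctuation brings a complex zero of $Q$ closer to the real axis, and this gain must be weighed against its small probability.

\paragraph{Upper bound.}
For $y=y_A$,
\[
\omega y-J(A)=\omega\int_0^y\Bigl(1-\sqrt{1-(1-\delta)^2\sigma(s)^2/\sigma(y)^2}\Bigr)ds .
\]
The integrand is at most $\sigma(s)^2/\sigma(y)^2$, whose integral is asymptotic to $1/(2\kappa(2y))$. Rescale $s-y$ by $\kappa(2y)$. By (b), this majorant converges in $L^1$ to $e^{2x}$ on $x<0$. Since $\int_{-\infty}^0(1-\sqrt{1-e^{2x}})\,dx=1-\ln2$, we obtain
\begin{equation}\label{deficit}
J(A)=\omega y_A-(1-\ln2+o(1))\,\omega/\kappa(2y_A).
\end{equation}
Put $A^2=an$. Then $\sigma(y_A)^2/\sigma(y_0)^2\sim e/2a$, and (\ref{scaling}) and (\ref{deficit}) give
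\begin{equation}\label{Jasym}
e^{-2J(A)}=r\,(ea/2)^n\,e^{o(n)},
\end{equation}
locally uniformly for $0<a<\infty$.

For large $a$ a cruder estimate suffices. For tame noise $y_A\ge0.76y_0$. On $[y_A,y_0]$, condition (b) gives $1/\kappa(2s)\le1/\kappa_0+(y_0-s)/2$, and also $(\ln\sigma)'(s)\ge\kappa(2s)/2$. Integration gives
\[
1+\kappa_0(y_0-y_A)/2\le\sigma(y_0)/\sigma(y_A)\le C\sqrt a .
\]
So $e^{-2J(A)}\le re^{Cn\sqrt a}$ by (\ref{deficit}).

By (\ref{tail}), $\mathbb P(A^2\ge an)\le e^{-an(1-o(1))}$ for $a\ge1/2$. Large values of $a$ therefore contribute at most $r^2$ to the mean of $e^{-4J}$. Values $a\le1/2$ do the same, by monotonicity of $J$. On the remaining compact range we use (\ref{Jasym}) and
\[
\max_{a>0}\,\bigl[2\ln(ea/2)-a\bigr]=0,
\]
where the maximum is at $a=2$. Hence
\begin{equation}\label{v2}
v_2\le re^{o(n)} .
\end{equation}
Take $N=L$ in (\ref{incoherent}), so that $\|\Gamma_t\|_2\le Lv_2$. This gives
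\begin{equation}\label{upper}
H\le H_T\le r^2e^{o(n)}\qquad(r^{-4}\le T\le r^{-5}).
\end{equation}

\paragraph{Lower bound.}
We now take $N=e^{n/10}$ and construct a fluctuation with $a=2$ whose reflection attains (\ref{Jasym}). Define $y_*$ and $k$ by
\[
c(2y_*)=\frac{\omega^2}{2n},\qquad k(z)=\omega\,\frac{c(y_*-iz)}{c(2y_*)} .
\]
By (\ref{scaling}), $2y_*=\tau_\omega+(1-2\ln2+o(1))/\kappa_0$. In the variable $w=\kappa_0(z-iy_*)$ we have $k/\omega\to e^{-iw}$. Put $I_0=\int_0^{y_*}(\omega^2-k(is)^2)^{1/2}ds$. Fatou's lemma gives $\omega y_*-I_0\ge(1-\ln2-o(1))n$, that is,
\begin{equation}\label{I0}
e^{-2I_0}\ge re^{n-o(n)} .
\end{equation}
Also $I_0\ge n$ for large $\omega$, since $k(is)$ increases and $\kappa_0y_*\to\infty$.

Choose $\lambda\in\{1,i\}$ with $\varepsilon_1\lambda^2=-1$. The real Gaussian variable $\eta=\re(\bar\lambda X_1(iy_*))$ has variance $(c(2y_*)+\lambda^2c(0))/2$. Gaussian regression gives
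\[
Z=\eta h\,{\bf e}_1+\tilde Z,\qquad h(z)=\frac{\lambda c(y_*-iz)+\bar\lambda c(y_*+iz)}{c(2y_*)+\lambda^2c(0)},
\]
where $\tilde Z$ is independent of $\eta$. The variances of $\tilde Z$ and its derivatives are no larger than those of $Z$, so its amplitude $\tilde A$ obeys (\ref{tail}).

Let ${\cal A}$ be the event that $\omega\le\eta\le\omega+1$, that $\tilde Z$ obeys (\ref{tame}) with a factor $1/2$, and that
\[
\tilde A(t)\le\omega^{0.05}\quad(|t|\le\omega),\qquad\tilde A(t)^2\le n/5\quad(|t|\le N).
\]
The conditions on $\tilde Z$ hold with probability tending to one. Therefore
\begin{equation}\label{prob}
\mathbb P({\cal A})=e^{-2n+o(n)} .
\end{equation}

From (\ref{char}) and $c(y_*+s)^2\le c(2y_*)c(2s)$ we have, on ${\cal A}$,
\[
|\eta h(t+is)|\le C\sqrt n\,\sigma(s)\min(1,B/|t|).
\]
The moment bounds give $|\eta h'|\le\omega^{1/2+o(1)}\sigma(s)$. Thus $Z$ is tame on ${\cal A}$, and
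\begin{equation}\label{isolated}
A(0)^2>n,\qquad A(t)^2\le n/4\quad(\omega\le|t|\le N).
\end{equation}
For $|t|\le\omega$ and $0\le s\le y_*+1/\kappa_0$, we have $\sigma(s)\le\omega^{1/2+o(1)}$ and $|c(y_*+iz)|\le(c(0)c(2y_*))^{1/2}$. In this region, consequently,
\begin{equation}\label{profile}
Z=\lambda k\,{\bf e}_1+O(\omega^{0.6}),\qquad Q=\omega^2-k^2+O(\omega^{1.6}).
\end{equation}
In particular $Q/\omega^2\to1-e^{-2iw}$ on $|w|<1$. So $Q$ has exactly one zero $z_*$ in $|w|\le1/2$. It is simple and lies at $w=O(\omega^{-0.4})$.

Fix a small $w_0>0$, and let $z_\pm$ be the points $w=\pm w_0$. For $w_0/\kappa_0\le|t|\le\omega$ and $0\le s\le y_*$, Eq.~(\ref{char}) gives $|k(t+is)|\le(1-\Delta)k(is)$ with $\Delta=\omega^{-o(1)}$. By (\ref{profile}), these points $t+iy_*$ are admissible and
\begin{equation}\label{gain}
I(t+iy_*)\ge I_0+\frac{\Delta}{2\omega}\int_0^{y_*}k(is)^2ds-O(\omega^{0.8}Y)\ge I_0+\omega^{1-o(1)} .
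\end{equation}

Next we compute the Wronskian of $u_\pm=u_{z_\pm}$. Continue both solutions along straight segments to the point $\hat z$ given by $w=iw_0/2$, which lies above the zero. As $w_0\to0$, the arguments of the continued roots $\Omega_\pm$ approach those of $\sqrt{2iw}$. They run from $\pm\pi/4$ to $\pm\pi/2$. So the argument of $ie^{i\vartheta}\Omega_\pm$ has modulus at most $\pi/4+\arctan(1/2)$ in this limit. The cosine of that angle is $1/\sqrt{10}>1/4$. Also $|\Omega|\asymp\omega$ and $\Omega'/\Omega=O(\kappa_0)$ on the segments. Hence (\ref{prog}) holds for small fixed $w_0$.

At $\hat z$ the two roots are opposite. By (\ref{wkb}), $|W(u_+,u_-)|\asymp\omega|u_+(\hat z)u_-(\hat z)|$, and
\[
\ln|W(u_+,u_-)|=-\sum_\pm\im\int_{z_\pm}^{\hat z}\Omega_\pm\,dz+O(\ln\omega).
\]
Deform each path so that it passes through $z_*$. The two integrals from $z_*$ to $\hat z$ cancel.

The polygon with vertices $\re z_-,z_-,z_*,z_+,\re z_+$ contains no zero of $Q$ other than $z_*$. Its upper part lies in $|w|\le1/2$, and below $\im w=-1/4$ we have $|k|\le0.8\omega$. Cauchy's theorem therefore gives $\im\int_{z_\pm}^{z_*}\Omega\,dz=I_*-I(z_\pm)$, where $I_*=\im\int_0^{z_*}\Omega\,dz$. To evaluate $I_*$, follow the imaginary axis up to $w=-i\omega^{-0.3}$ and then go straight to $z_*$. By (\ref{profile}), $I_*=I_0+O(\omega^{0.9})$. Normalizing $u_\pm$ with (\ref{uz}), we find
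\begin{equation}\label{main}
\sinh d(u_+,u_-)=\exp\bigl(-2I_0+O(\omega^{0.9})\bigr).
\end{equation}

The rest of the block cannot cancel this reflection. Move from $z_\pm$ horizontally to $\pm\omega+iy_*$, and then vertically to $z(\pm\omega)$. By (\ref{isolated}) the second move is upward, so $I$ increases along it. By (\ref{curve}) and (\ref{gain}), these paths contribute at most $\exp(-2I_0-\omega^{1-o(1)})$ to the distance. Then follow $z(t)$ for $\omega\le|t|\le N$. By (\ref{isolated}) and (\ref{Jasym}), this contributes at most $2Nr(e/8)^ne^{o(n)}\le r$. The triangle inequality, (\ref{I0}) and (\ref{main}) now give, on ${\cal A}$,
\[
d(f_{t'},f_{t''})\ge re^{n-o(n)}\qquad(-N\le t'\le-\omega,\quad\omega\le t''\le N).
\]

Repeat the construction with centres spaced by $\omega$ in $[t+\omega,t+N-\omega]$. The resulting events are disjoint by (\ref{isolated}). Hence, by (\ref{prob}),
\[
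\|\Gamma_t\|_2^2\ge\frac N{2\omega}\,e^{-2n-o(n)}\,r^2e^{2n-o(n)}=Nr^2e^{-o(n)} .
\]
Comparison with (\ref{v2}) shows that $Lv_2=o(\|\Gamma_t\|_2)$. Equation (\ref{incoherent}) then yields
\begin{equation}\label{lower}
H_T\ge r^2e^{-o(n)}\qquad(r^{-4}\le T\le r^{-5}).
\end{equation}

Finally, $r$ changes by a bounded factor on a unit interval of $E=\omega^2$. Apply (\ref{infinite}) with $T=r^{-9/2}$, evaluated at one end of the interval. By Markov's inequality, $H\ge H_T-r^3$ outside a subset of measure at most $r$. These measures are summable over unit intervals, because $\tau_\omega\to\infty$. Together with (\ref{upper}) and (\ref{lower}), this proves our main result.

\medskip\noindent
{\bf Theorem.} \emph{Assume (a) and (b), and define $\tau_\omega$ by Eq.~(\ref{tau}). There is a set ${\cal E}$ of bare constants, of finite Lebesgue measure, such that the expansion rate of Eq.~(\ref{osc}) satisfies}
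\begin{equation}\label{law}
\ln H=-2\omega\tau_\omega+o\bigl(\omega/\kappa(\tau_\omega)\bigr)
\end{equation}
\emph{as $\Lambda_0=-3\omega^2\to-\infty$ outside ${\cal E}$. The upper bound in (\ref{law}) holds without exceptions. Both bounds hold without exceptions for $H_T$ when $e^{4\omega\tau_\omega}\le T\le e^{5\omega\tau_\omega}$.}
\medskip

To this accuracy the rate does not depend on the number of fields, their signs or their mean values.

For the spectrum (\ref{scalar}) we have $c(\tau)\sim GM^3e^{M\tau}/3\pi\tau$ and $\kappa\to M$. Equation (\ref{tau}) gives
\[
M\tau_\omega=\ln\frac{6\pi\omega}{eGM^3}+\ln\ln\frac\omega M+o(1),
\]
and (\ref{law}) becomes Eq.~(\ref{sharp}). If the sharp cutoff is replaced by $e^{-\nu^2/M^2}$, then $\ln c\sim M^2\tau^2/4$ and
\[
\ln H\sim-\frac{4\omega}M\sqrt{\ln(\omega/M)} .
\]

We can now say how probable a small effective constant is. For the sharp cutoff, $\ln(M^2/\Lambda_{\rm eff})\sim4(\omega/M)\ln(\omega/M)$ outside ${\cal E}$. Inverting this relation gives, as $\epsilon\to0$,
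\begin{equation}\label{measure}
\operatorname{meas}\bigl\{\Lambda_0<0:\ \Lambda_{\rm eff}>\epsilon M^2\bigr\}=\Bigl(\frac3{16}+o(1)\Bigr)M^2\left[\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)}\right]^2 .
\end{equation}
Suppose that $\Lambda_0$ is drawn from any distribution on the negative axis with density at most $1/\Lambda_*$. The probability that $\Lambda_{\rm eff}>\epsilon M^2$ is then at most (\ref{measure}) divided by $\Lambda_*$. It tends to zero as the distribution broadens.

\section{Discussion and Conclusions}

Equation (\ref{measure}) gives a precise form, for negative bare constants, to the conclusion that Moffat sought. Without fluctuations, a value $0<\Lambda_{\rm eff}<\epsilon M^2$ requires the bare constant to lie in an interval of length $\epsilon M^2$. In the stochastic model, it is the negative bare constants that fail this requirement which have finite measure. For $\epsilon=10^{-122}$ the leading term of (\ref{measure}) is a few hundred times $M^2$. This figure is only indicative, since we have not made the error terms explicit.

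Because $\tau_\omega\to\infty$, the suppression is stronger than any exponential of $\sqrt{-\Lambda_0}$. No choice of constants makes Eq.~(\ref{WU}) asymptotically correct for Eq.~(\ref{osc}). That law would give a multiple of $\ln^2(1/\epsilon)$ in (\ref{measure}). In the other direction, an earlier estimate for squared Gaussian potentials, quoted and questioned in~\cite{BFM} as their Eq.~(22), would give $-\ln H$ of order $\omega^{4/3}$ here. Our lower bound excludes this as well. The proof identifies fluctuations that account for the rate: bursts of probability $e^{-2n+o(n)}$, each of which produces one dominant complex turning point.

The theorem concerns the stochastic equation (\ref{osc}), and it is not a solution of the cosmological constant problem in full gravity. The noise is prescribed and does not react to the metric. The shear is omitted, and the constraint equations are not imposed. As in~\cite{WU}, the scale factor is continued through its zeros, which are curvature singularities. Nothing is claimed for a large positive bare constant. We have also not removed the exceptional set ${\cal E}$ from the infinite-time lower bound, although it affects neither the upper bound nor Eq.~(\ref{measure}).

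\end{document}
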